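\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\newcommand{\dgCat}{\mathrm{dgCat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title{Homotopy limits of dg-categories and twisted complexes via d\'ecalage}
\author{Claude}
\date{Autonomous unpublished manuscript}
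\maketitle

MSC Classes: 18D20, 18G35, 18N40, 14F08

\begin{abstract}
We give a short proof that the homotopy limit of a cosimplicial dg-category is its dg-category of Maurer--Cartan descent data. The result is due to Block, Holstein and Wei for Reedy fibrant diagrams and to Arkhipov and {\O}rsted in general. Our proof covers all diagrams over any commutative ring and does not use simplicial resolutions of dg-categories. We check three elementary properties of the Maurer--Cartan construction and apply them to the total d\'ecalage of the diagram. The descriptions of twisted complexes, and of their perfect and equivariant versions, as homotopy limits follow.
\end{abstract}

\section{Introduction}

Gluing dg-categories amounts to forming a homotopy limit, and to work with the result one needs to know its objects and morphisms. The basic example comes from an open cover $\{U_i\}$ of a ringed space. The dg-categories of complexes of sheaves of modules on the intersections form a cosimplicial diagram
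\begin{equation}\label{eq:cech}
[p]\longmapsto \prod_{i_0,\dots,i_p} Cpx(U_{i_0}\cap\dots\cap U_{i_p}),
\end{equation}
and Block, Holstein and Wei \cite{BHW} identified its homotopy limit with the twisted complexes of Toledo and Tong \cite{TT}.

Their main theorem is more general. To a cosimplicial dg-category $\B^\bullet$ they attach an explicit dg-category $\Tot\B$, whose objects are objects of $\B^0$ equipped with a solution of a Maurer--Cartan equation. They prove that
\begin{equation}\label{eq:main}
\Tot\B\simeq\holim\B
\end{equation}
if $\B$ is Reedy fibrant \cite[Section 3.2]{BHW}. Arkhipov and {\O}rsted later removed this hypothesis \cite[Proposition 4.0.2]{AO2}. The recent extension to $A_\infty$-categories by Gao and Varolgunes \cite{GV} is proved by reduction to their result.

Both proofs of \eqref{eq:main} rest on Holstein's simplicial resolution of a dg-category \cite{Hol}. Its Reedy fibrancy is the delicate point, since homotopy equivalences have to be lifted along the matching maps; the argument was completed by Arkhipov and Poliakova \cite{AP}. One then needs a theorem expressing homotopy limits as ends formed from simplicial resolutions \cite{Hir,AO1}, and finally one has to compute the end.

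In this paper we prove \eqref{eq:main} for all $\B$ without these three steps. We work with the formula for $\Tot$ itself, and check that
\begin{enumerate}
\item $\Tot$ preserves levelwise quasi-equivalences;
\item $\Tot$ of a coaugmented diagram with an extra codegeneracy recovers the coaugmentation;
\item the two iterated totalizations of a bicosimplicial dg-category are isomorphic.
\end{enumerate}
The first is a successive approximation, the second is the Maurer--Cartan equation read with a shifted index, and the third is a symmetry of the formulas. Now put $\R^p=\Tot([q]\mapsto\B^{p+1+q})$. This diagram is equivalent to $\B$, and $\Tot\B$ maps to its \emph{strict} limit. The theorem follows from the two-out-of-six property. No explicit dg-functor has to be shown to be a fibration.

\begin{rmk}
Each ingredient has a precedent. The principle that formal properties of this kind characterize homotopy (co)limits, and the use of Illusie's d\'ecalage \cite{Ill} in this connection, are taken from the simplicial descent categories of Rodr\'iguez Gonz\'alez \cite{RG}. The proof of the first property is an argument of Goldman--Millson type \cite{GM}, and a version for surjective quasi-equivalences appears in \cite{GV}. The morphism used for the second is the analogue of one in \cite[Section 3.2]{AP}; see also \cite{Wei} for simplicial homotopies. Lemma \ref{lem:inv} is the analogue of \cite[Proposition 8.2.2.3]{LH}. We do not rely on any of these results. What we contribute is their combination into a direct proof of \eqref{eq:main}.
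\end{rmk}

Section \ref{sec:review} lists the general facts about model categories that we use. In Section \ref{sec:def} we define $\Tot$, in Section \ref{sec:three} we establish the three properties, and in Section \ref{sec:proof} we prove the theorem. Section \ref{sec:norm} is a supplement on a normalized variant of $\Tot$. In Section \ref{sec:tw} we specialize to twisted complexes.

\section{A review of homotopy limits}\label{sec:review}

Fix a commutative ring $k$, and let $\dgCat$ be the category of small dg-categories over $k$. We enlarge the universe when dealing with categories of sheaves. A \emph{homotopy equivalence} in a dg-category $\A$ is a closed morphism of degree $0$ that is invertible in $H^0\A$. A dg-functor is a \emph{quasi-equivalence} if it is a quasi-isomorphism on all Hom complexes and is essentially surjective on $H^0$. Limits in $\dgCat$ are computed on sets of objects and on Hom complexes.

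The quasi-equivalences are the weak equivalences of the Dwyer--Kan model structure \cite{Tab}. It is cofibrantly generated and $\dgCat$ is locally presentable \cite{KL}, so it is combinatorial. Diagrams in any combinatorial model category carry the \emph{injective} model structure, whose weak equivalences and cofibrations are the levelwise ones \cite[Proposition A.2.8.2]{Lur}. For this structure $\lim$ is a right Quillen functor. Hence:
\begin{itemize}
\item[(H1)] Every cosimplicial dg-category $\B$ has a functorial levelwise quasi-equivalence $\B\to\B_{\mathrm{fib}}$ to an injectively fibrant one.
\item[(H2)] The functor $\lim$ takes levelwise quasi-equivalences between injectively fibrant diagrams to quasi-equivalences.
\end{itemize}

\begin{defi}
The \emph{homotopy limit} is the right derived functor of the limit: $\holim\B=\lim\B_{\mathrm{fib}}$.
\end{defi}

\begin{rmk}
In \cite{BHW} the homotopy limit is introduced by the Bousfield--Kan formula. For levelwise fibrant diagrams in a combinatorial model category, that formula computes the derived functor of $\lim$; see for instance \cite{AO1}. All dg-categories are fibrant, so the two definitions agree.
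\end{rmk}

Weak equivalences in a model category are exactly the maps that become invertible in the homotopy category. They therefore have the \emph{two-out-of-six property}: if $f,g,h$ are composable and $gf$ and $hg$ are weak equivalences, then so are $f$, $g$ and $h$. This, (H1) and (H2) are all the homotopical algebra used in the proof of Theorem \ref{thm:main}.

\section{The homotopy limit of a cosimplicial dg-category}

\subsection{The totalization}\label{sec:def}

Let $\B$ be a cosimplicial dg-category, with cofaces $\partial^j$ and codegeneracies $\sigma^j$. For a morphism $a$ of $\B^p$, let $a_{i_0\dots i_p}$ denote its image in $\B^n$ under the map $[p]\to[n]$, $j\mapsto i_j$; the value of $n$ will be clear from the context. In the same way an object $E$ of $\B^0$ gives objects $E_0,\dots,E_n$ of $\B^n$.

We first form a dg-category $C(\B)$ of cochains. It has the objects of $\B^0$. A morphism $E\to F$ of degree $m$ is a formal series
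\[
\theta=\sum_{p\ge0}t^p\theta^p,\qquad \theta^p\in\Hom^{m-p}_{\B^p}(E_p,F_0),
\]
where $t$ is a symbol of degree $1$. Composition and differential are
\begin{align}
(t^pa)\cdot(t^qb)&=(-1)^{|a|q}\,t^{p+q}\,a_{0\dots p}\,b_{p\dots p+q},\label{eq:prod}\\
\D(t^pa)&=(-1)^pt^p\,da+t^{p+1}\delta a,\qquad \delta a=\sum_{j=1}^{p}(-1)^j\partial^ja.\label{eq:D}
\end{align}
The cosimplicial identities give $\delta^2=0$, hence $\D^2=0$. For the Leibniz rule, observe that on $a_{0\dots p}b_{p\dots p+q}$ the coface $\partial^j$ replaces $a$ by $\partial^ja$ if $1\le j\le p$, and replaces $b$ by $\partial^{j-p}b$ if $p<j\le p+q$.

\begin{defi}[{\cite[Section 3.2]{BHW}}]\label{def:tot}
The objects of $\Tot\B$ are the pairs $(E,\phi)$, where $E\in\B^0$ and $\phi=\sum_{p\ge1}t^p\phi^p$ is an endomorphism of $E$ of degree $1$ in $C(\B)$, such that
\[
\D\phi+\phi\cdot\phi=0
\]
and $\phi^1\colon E_1\to E_0$ is a homotopy equivalence. The morphisms $(E,\phi)\to(F,\psi)$ are the morphisms $E\to F$ of $C(\B)$, with the same composition and with the differential
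\[
\nabla\theta=\D\theta+\psi\cdot\theta-(-1)^{|\theta|}\theta\cdot\phi .
\]
\end{defi}

This is functorial in $\B$. The coefficient of $t^p$ in the Maurer--Cartan equation is
\begin{equation}\label{eq:MC}
\mathrm{MC}_p:=(-1)^pd\phi^p+\sum_{j=1}^{p-1}(-1)^j\partial^j\phi^{p-1}
+\sum_{j=1}^{p-1}(-1)^{(1-j)(p-j)}\phi^j_{0\dots j}\,\phi^{p-j}_{j\dots p}=0 .
\end{equation}

We denote an object or morphism of $\lim\B$ and all of its components by the same letter. Since $\D(t\,\id)=-t^2\id$, there is a natural dg-functor
\[
\eta_\B\colon\lim\B\to\Tot\B,\qquad x\mapsto(x,t\,\id),\quad a\mapsto t^0a .
\]
Between objects in its image the two twisting terms supply the outer cofaces:
\begin{equation}\label{eq:strict}
\nabla(t^pa)=(-1)^pt^p\,da+t^{p+1}\sum_{j=0}^{p+1}(-1)^j\partial^ja .
\end{equation}

Filter the Hom complexes of $C(\B)$ and $\Tot\B$ by letting $\Fil^p$ consist of the series with no terms of order less than $p$. In both cases $\gr^p$ is the shifted complex $\Hom_{\B^p}(E_p,F_0)[-p]$. \emph{A filtered chain map between such complexes which is a quasi-isomorphism on every $\gr^p$ is a quasi-isomorphism.} Indeed, its cone has acyclic graded pieces, so a primitive of any cycle in the cone can be found one power of $t$ at a time.

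\begin{lemma}\label{lem:inv}
A closed morphism $\theta\colon X\to Y$ of degree $0$ in $\Tot\B$ is a homotopy equivalence if and only if $\theta^0$ is one in $\B^0$.
\end{lemma}
\begin{proof}
The condition is necessary because $\theta\mapsto\theta^0$ is a dg-functor. Suppose it holds. For any $Z$, the map $\theta\cdot(-)\colon\Hom(Z,X)\to\Hom(Z,Y)$ acts on $\gr^p$ by composition with an image of $\theta^0$ in $\B^p$. It is therefore a quasi-isomorphism. Now apply the Yoneda lemma in $H^0\Tot\B$.
\end{proof}

\subsection{Three properties of the totalization}\label{sec:three}

\begin{prop}[Invariance]\label{prop:inv}
If $f\colon\A\to\B$ is a levelwise quasi-equivalence, then $\Tot f$ is a quasi-equivalence.
\end{prop}
\begin{proof}
On Hom complexes $\Tot f$ is a quasi-isomorphism, since it is one on each $\gr^p$.

Let $(F,\psi)\in\Tot\B$. Choose $E\in\A^0$ and a homotopy equivalence $\theta^0\colon fE\to F$. For any $\phi\in\Fil^1\Hom_{C(\A)}(E,E)$ of degree $1$ and any $\theta\in\Hom_{C(\B)}(fE,F)$ of degree $0$ with constant term $\theta^0$, consider the errors
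\[
r=\D\phi+\phi\cdot\phi,\qquad e=\D\theta+\psi\cdot\theta-\theta\cdot f\phi .
\]
The Leibniz rule and the Maurer--Cartan equation for $\psi$ give
\begin{equation}\label{eq:bianchi}
\D r=r\cdot\phi-\phi\cdot r,\qquad \D e+\theta\cdot fr=-\psi\cdot e-e\cdot f\phi .
\end{equation}
For $\phi=0$ and $\theta=\theta^0$ both errors lie in $\Fil^1$. Suppose that they lie in $\Fil^p$ for some $p\ge1$. The map
\[
g\colon\gr^p\Hom_{C(\A)}(E,E)\to\gr^p\Hom_{C(\B)}(fE,F),\qquad a\mapsto\theta^0\cdot fa,
\]
is a quasi-isomorphism. So its cone, with differential $(a,b)\mapsto(-\D a,\D b+ga)$, is acyclic. By \eqref{eq:bianchi} the class of $(r,e)$ is a cycle in this cone. Hence there are $a,b\in\Fil^p$, of degrees $1$ and $0$, with
\[
r\equiv-\D a,\qquad e\equiv\D b+\theta^0\cdot fa\pmod{\Fil^{p+1}}.
\]
The errors of $(\phi+a,\theta-b)$ then lie in $\Fil^{p+1}$. These corrections converge to a pair $(\phi,\theta)$ with $r=0$ and $e=0$.

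The coefficient of $t$ in $e=0$ says that $\theta^0_0\circ f\phi^1$ is homotopic to $\psi^1\circ\theta^0_1$. So $f\phi^1$ is a homotopy equivalence, and hence so is $\phi^1$. Thus $(E,\phi)\in\Tot\A$, and $\theta\colon(fE,f\phi)\to(F,\psi)$ is a homotopy equivalence by Lemma \ref{lem:inv}.
\end{proof}

A \emph{coaugmentation} of a cosimplicial dg-category $\A$ is a dg-functor $\A^{-1}\to\lim\A$. We write $\partial^0\colon\A^{-1}\to\A^0$ for its component in degree $0$. We say that it has an \emph{extra codegeneracy} if there are dg-functors $s\colon\A^p\to\A^{p-1}$, for $p\ge0$, which satisfy one of the following two systems of identities on $\A^{p-1}$ for all $p\geq 0$:
\begin{align}
s\partial^0&=\id,& s\partial^j&=\partial^{j-1}s\quad(0<j\le p);\tag{L}\\
s\partial^p&=\id,& s\partial^j&=\partial^{j}s\quad(0\le j<p).\tag{R}
\end{align}

\begin{prop}[Extra codegeneracies]\label{prop:split}
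If a coaugmentation has an extra codegeneracy, then the composite $\epsilon\colon\A^{-1}\to\lim\A\xrightarrow{\eta}\Tot\A$ is a quasi-equivalence.
\end{prop}
\begin{proof}
The cone of $\Hom(x,y)\to\Hom(\epsilon x,\epsilon y)$ is $\prod_{p\ge-1}t^p\Hom_{\A^p}(x,y)$ with the differential \eqref{eq:strict}. It has the usual contraction, which vanishes for $p=-1$ and otherwise sends $t^pa$ to $t^{p-1}sa$ in case (L) and to $(-1)^pt^{p-1}sa$ in case (R).

Now let $(E,\phi)\in\Tot\A$ and put $x=sE$. In case (L), define $\theta\colon(E,\phi)\to\epsilon x$ by $\theta^p=s\phi^{p+1}$. For $0\le i<p$, the functor $s\colon\A^{p+1}\to\A^p$ sends $\phi^{i+1}_{0\dots i+1}$ to $\theta^i_{0\dots i}$ and $\phi^{p-i}_{i+1\dots p+1}$ to $\phi^{p-i}_{i\dots p}$. Therefore
\[
(\nabla\theta)^p=(-1)^pd\theta^p+\sum_{i=0}^{p-1}(-1)^i\partial^i\theta^{p-1}
-\sum_{i=0}^{p-1}(-1)^{i(p-i)}\theta^i_{0\dots i}\,\phi^{p-i}_{i\dots p}
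=-s(\mathrm{MC}_{p+1})=0 .
\]
In case (R), define $\theta\colon\epsilon x\to(E,\phi)$ by $\theta^p=(-1)^ps\phi^{p+1}$. For $1\le j\le p$, the functor $s$ sends $\phi^j_{0\dots j}$ to $\phi^j_{0\dots j}$ and $\phi^{p+1-j}_{j\dots p+1}$ to $(-1)^{p-j}\theta^{p-j}_{j\dots p}$. Therefore
\[
(\nabla\theta)^p=(-1)^pd\theta^p+\sum_{j=1}^{p}(-1)^j\partial^j\theta^{p-1}
+\sum_{j=1}^{p}(-1)^{(1-j)(p-j)}\phi^j_{0\dots j}\,\theta^{p-j}_{j\dots p}
=(-1)^{p+1}s(\mathrm{MC}_{p+1})=0 .
\]
In both cases $\theta^0=s\phi^1$ is a homotopy equivalence, hence so is $\theta$ by Lemma \ref{lem:inv}.
\end{proof}

For a bicosimplicial dg-category $\A^{p,q}$, a subscript on $\Tot$ or $C$ indicates the variable in which the construction is performed.

\begin{prop}[Interchange]\label{prop:fubini}
There is an isomorphism of dg-categories $\Tot_p\Tot_q\A\cong\Tot_q\Tot_p\A$.
\end{prop}
\begin{proof}
Use the symbol $u$ in the $p$-direction and $t$ in the $q$-direction. The morphisms of $C_pC_q\A$ are series $\sum u^pt^qa^{p,q}$ with $a^{p,q}$ a morphism of $\A^{p,q}$. Applying \eqref{eq:prod} and \eqref{eq:D} twice gives
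\begin{align*}
(u^pt^qa)\cdot(u^{p'}t^{q'}b)&=(-1)^{|a|(p'+q')}\,u^pt^qu^{p'}t^{q'}\,a_{\mathrm{front}}\,b_{\mathrm{back}},\\
\D(u^pt^qa)&=(-1)^{p+q}u^pt^q\,da+u\,u^pt^q\,\delta'a+t\,u^pt^q\,\delta''a .
\end{align*}
Here monomials are reordered by the rule $tu=-ut$, the front and back faces are taken in both directions, and $\delta',\delta''$ are the operators $\delta$ of the two directions. This description is symmetric in the two directions, so it identifies $C_pC_q\A$ with $C_qC_p\A$.

An object of $\Tot_p\Tot_q\A$ has the form $((E,\alpha),\beta)$, where $\alpha$ has terms $t^q$ with $q\ge1$ and $\beta$ has terms $u^pt^q$ with $p\ge1$. The morphisms $(E,\alpha)\to(E',\alpha')$ of $C_p\Tot_q\A$ are those of $C_pC_q\A$, with the same composition and with differential
$\theta\mapsto\D\theta+\alpha'\cdot\theta-(-1)^{|\theta|}\theta\cdot\alpha$.
The equations for $\alpha$ and $\beta$ are thus
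\[
\D\alpha+\alpha\cdot\alpha=0,\qquad \D\beta+\alpha\cdot\beta+\beta\cdot\alpha+\beta\cdot\beta=0 .
\]
These are the parts without and with $u$ of the Maurer--Cartan equation for $\gamma=\alpha+\beta$. By Lemma \ref{lem:inv}, the coefficient of $u$ in $\beta$ is a homotopy equivalence if and only if $\gamma^{1,0}$ is.

So the objects of $\Tot_p\Tot_q\A$ are the pairs $(E,\gamma)$, where $\gamma$ is a Maurer--Cartan element of $C_pC_q\A$ without constant term for which $\gamma^{1,0}$ and $\gamma^{0,1}$ are homotopy equivalences. The morphisms are those of $C_pC_q\A$, with differential $\D\theta+\gamma'\cdot\theta-(-1)^{|\theta|}\theta\cdot\gamma$. This description is again symmetric.
\end{proof}

\subsection{The totalization is the homotopy limit}\label{sec:proof}

\begin{thm}\label{thm:main}
If $\B$ is injectively fibrant, then $\eta_\B\colon\lim\B\to\Tot\B$ is a quasi-equivalence. For every cosimplicial dg-category $\B$ there are therefore natural quasi-equivalences
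\[
\Tot\B\xrightarrow{\ \sim\ }\Tot\B_{\mathrm{fib}}\xleftarrow{\ \sim\ }\lim\B_{\mathrm{fib}}=\holim\B .
\]
\end{thm}
\begin{proof}
The second assertion follows from the first and Proposition \ref{prop:inv}. So let $\B$ be injectively fibrant.

Write $[p]\star[q]=[p+1+q]$ for the ordered set obtained by placing $[q]$ after $[p]$. The \emph{total d\'ecalage} of $\B$ is the bicosimplicial dg-category $\J^{p,q}=\B([p]\star[q])$. The inclusions of $[p]$ and $[q]$ give dg-functors
\[
\B^p\longrightarrow\J^{p,q}\longleftarrow\B^q ,
\]
natural in both variables. For fixed $p$ the first is a coaugmentation of $\J^{p,\bullet}$, and for fixed $q$ the second is a coaugmentation of $\J^{\bullet,q}$. Both have an extra codegeneracy, of type (L) and (R) respectively. In each case it is $\sigma^p\colon\B^{p+1+q}\to\B^{p+q}$, which merges the last element of $[p]$ with the first element of $[q]$. Put $\R^p=\Tot_q\J^{p,q}$. By Proposition \ref{prop:split} we obtain levelwise quasi-equivalences
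\[
\iota\colon\B^p\to\R^p,\qquad \iota'\colon\B^q\to\Tot_p\J^{p,q}.
\]

Applying $\Tot_q$ to the maps $\B^q\to\J^{p,q}$ gives a strict cone on $\R$, that is, a dg-functor $\kappa\colon\Tot\B\to\lim\R$. It satisfies
\begin{equation}\label{eq:two}
\kappa\circ\eta_\B=\lim\iota,\qquad \eta_\R\circ\kappa=\Tot\iota',
\end{equation}
the second under the isomorphism of Proposition \ref{prop:fubini}. Indeed, both sides of the first equation send $x$ to the family of objects $(x,t\,\id)\in\R^p$, and $a$ to $t^0a$. For the second, let a bar denote the image under $\B^q\to\J^{0,q}$. Then both sides send $(E,\phi)$ to $\bar E$ with $\gamma=\bar\phi+u\,\id$, and $\theta$ to $\bar\theta$.

Finally, take $j\colon\R\to\R_{\mathrm{fib}}$ as in (H1), and consider
\[
\lim\B\xrightarrow{\ \eta_\B\ }\Tot\B\xrightarrow{\ (\lim j)\circ\kappa\ }\lim\R_{\mathrm{fib}}\xrightarrow{\ \eta\ }\Tot\R_{\mathrm{fib}} .
\]
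By \eqref{eq:two}, the first two arrows compose to $\lim(j\iota)$, which is a quasi-equivalence by (H2). By \eqref{eq:two} and the naturality of $\eta$, the last two compose to $\Tot j\circ\Tot\iota'$, which is a quasi-equivalence by Proposition \ref{prop:inv}. By the two-out-of-six property, $\eta_\B$ is a quasi-equivalence.
\end{proof}

\subsection{The normalized totalization}\label{sec:norm}

Call $(E,\phi)$ \emph{normalized} if $\sigma^0\phi^1=\id_E$ and $\sigma^i\phi^p=0$ for all $p\ge2$ and all $i$. Let $\Tot^N\B\subset\Tot\B$ be the full subcategory of normalized objects. The explicit model stated in \cite{BHW}, and used there in the applications, is $\Tot\B$. The equalizer from which it is derived, read literally, is $\Tot^N\B$. To cover both readings of their theorem, we show that under their hypothesis the two are equivalent.

\begin{prop}\label{prop:norm}
If $\B$ is Reedy fibrant, then $\Tot^N\B\to\Tot\B$ is a quasi-equivalence.
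\end{prop}
\begin{proof}
Let $f\colon\A\to\A'$ be a Reedy trivial fibration. Then each relative matching map
\[
m_p\colon\A^p\to\A'^p\times_{M^p\A'}M^p\A,\qquad a\mapsto(fa;\sigma^0a,\dots,\sigma^{p-1}a),
\]
is a trivial fibration \cite[Section 5.2]{Hov}. So it is surjective on objects, and surjective with acyclic kernel on Hom complexes. We claim that every normalized $(F,\psi)$ has a normalized lift.

Lift $F$ to $E$. Suppose that normalized lifts $\phi^1,\dots,\phi^{p-1}$ satisfy \eqref{eq:MC} in orders less than $p$. The equation in order $p$ has the form $d\phi^p=c$, and $dc=0$ by the first identity in \eqref{eq:bianchi}. Moreover $\sigma^ic=0$ for all $i$. This is clear for $p=1$, where $c=0$. For $p\ge2$, the functor $\sigma^i$ kills all terms of the two sums in \eqref{eq:MC} except two, which become $(-1)^i\phi^{p-1}$ and $(-1)^{i+1}\phi^{p-1}$. These are the coface terms $j=i$ and $j=i+1$, where the first product term takes the place of $j=0$ and the last takes the place of $j=p$.

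Put $y=(\psi^1;\id_E)$ if $p=1$ and $y=(\psi^p;0,\dots,0)$ otherwise, so that $dy=m_p(c)$. Choose a lift $\tilde y$ of $y$. Then $c-d\tilde y$ is a cycle in the kernel of $m_p$, so it equals $dz$ with $m_p(z)=0$. Take $\phi^p=\tilde y+z$. Since $f\phi^1=\psi^1$, the morphism $\phi^1$ is a homotopy equivalence, and the claim is proved.

By the claim and Proposition \ref{prop:inv}, $\Tot^Nf$ is a quasi-equivalence. By Ken Brown's lemma \cite[Lemma 1.1.12]{Hov}, $\Tot^N$ then preserves all weak equivalences between Reedy fibrant diagrams. Reedy cofibrations are levelwise cofibrations \cite[Section 15.3]{Hir}, so $\B_{\mathrm{fib}}$ is Reedy fibrant, and we may replace $\B$ by $\B_{\mathrm{fib}}$. Now $\eta_\B$ is a quasi-equivalence by Theorem \ref{thm:main}, and it lands in the full subcategory $\Tot^N\B$.
\end{proof}

\section{Twisted complexes as homotopy limits}\label{sec:tw}

It remains to write out Definition \ref{def:tot} in the geometric examples. This translation follows \cite[Section 4]{BHW}, except that there is no fibrancy to verify.

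\subsection{Open covers}

Let $(X,\mathcal O)$ be a ringed space, with $\mathcal O$ not necessarily commutative, so that $\mathcal D$-modules are included. Let $\{U_i\}$ be any open cover. Write $N_\bullet$ for its \v Cech nerve and $Cpx(N_\bullet)$ for the diagram \eqref{eq:cech}.

Given graded $\mathcal O$-modules $E_i$ and $F_i$ on each $U_i$, a \emph{cochain} $\theta$ of degree $m$ is a family of maps $\theta_{i_0\dots i_p}\colon E_{i_p}\to F_{i_0}$ of degree $m-p$ over $U_{i_0}\cap\dots\cap U_{i_p}$, for all $p\ge0$. Cochains are multiplied by \eqref{eq:prod}, and $\delta$ acts on them as in \eqref{eq:D}.

\begin{defi}[{\cite{OTT}, \cite[Section 4.3]{BHW}}]
A \emph{twisted complex} is a family $(E_i)$ with a cochain $a$ of degree $1$ from $(E_i)$ to itself, such that $\delta a+a\cdot a=0$ and each $a_{ii}$ is a homotopy equivalence of the complex $(E_i,a_i)$. They form a dg-category $\mathrm{Tw}(X,\mathcal O,\{U_i\})$. Its morphisms $(E,a)\to(F,b)$ are the cochains, with differential $\delta\theta+b\cdot\theta-(-1)^{|\theta|}\theta\cdot a$.
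\end{defi}

\begin{coro}\label{cor:tw}
We have $\mathrm{Tw}(X,\mathcal O,\{U_i\})\cong\Tot Cpx(N_\bullet)\simeq\holim Cpx(N_\bullet)$.
\end{coro}
\begin{proof}
Write $a=a^0+\phi$, where $a^0=(a_i)$ is the part of \v Cech degree $0$. In that degree the equation $\delta a+a\cdot a=0$ says that the $(E_i,a_i)$ are complexes. For $\theta$ of \v Cech degree $p$, formula \eqref{eq:prod} gives
\[
b^0\cdot\theta-(-1)^{|\theta|}\theta\cdot a^0=(-1)^pd\theta ,
\]
where $d$ is the differential of the Hom complex. So the rest of the equation is $\D\phi+\phi\cdot\phi=0$, and the differential on morphisms is $\nabla$.

By \eqref{eq:MC} for $p=2$, the maps $a_{ij}a_{ji}$ and $a_{ji}a_{ij}$ are homotopic to $a_{ii}$ and $a_{jj}$ over $U_i\cap U_j$. Hence all the $a_{ii}$ are homotopy equivalences if and only if $\phi^1=(a_{ij})$ is one. This gives the isomorphism, and Theorem \ref{thm:main} gives the equivalence.
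\end{proof}

\subsection{Perfect complexes}

Let $Perf(U)\subset Cpx(U)$ be the full subcategory of strictly perfect complexes. Let $\mathrm{Tw}_{\mathrm{perf}}\subset\mathrm{Tw}$ be the full subcategory of twisted complexes for which every $(E_i,a_i)$ is strictly perfect.

\begin{coro}
We have $\mathrm{Tw}_{\mathrm{perf}}(X,\mathcal O,\{U_i\})\cong\Tot Perf(N_\bullet)\simeq\holim Perf(N_\bullet)$.
\end{coro}
\begin{proof}
The isomorphism of Corollary \ref{cor:tw} restricts to these full subcategories. Apply Theorem \ref{thm:main} to $Perf(N_\bullet)$.
\end{proof}

\begin{rmk}
Theorem \ref{thm:main} applies equally when $N_\bullet$ is a hypercover, split or not. This is the computation of a homotopy limit that enters the application to stacks in \cite[Section 4.5]{BHW}. We do not revisit the other steps of that application.
\end{rmk}

\subsection{Group actions}

Let a group scheme $G$ act on a scheme $X$ from the right, and let $[X/G]_p=X\times G^p$ be the nerve of the action, with face maps $\partial_j$. Let $\rho_{p,j},\tau_{p,j}\colon[X/G]_p\to[X/G]_j$ be the front and back face maps. Let $\mathcal F$ be a presheaf of dg-categories on schemes. For a pseudo-functor such as $Cpx$ we follow the convention of \cite[Section 4.1]{BHW}, by which the totalization and the homotopy limit are defined to be those of its rectification.

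\begin{coro}
The homotopy limit of $\mathcal F([X/G]_\bullet)$ is quasi-equivalent to the following dg-category. An object is an $E\in\mathcal F(X)$ together with morphisms $\phi^p\colon\tau_{p,0}^*E\to\rho_{p,0}^*E$ of degree $1-p$, for $p\ge1$, such that $\phi^1$ is a homotopy equivalence and
\[
(-1)^pd\phi^p+\sum_{j=1}^{p-1}(-1)^j\partial_j^*\phi^{p-1}
+\sum_{j=1}^{p-1}(-1)^{(1-j)(p-j)}\rho_{p,j}^*\phi^j\circ\tau_{p,p-j}^*\phi^{p-j}=0 .
\]
A morphism $(E,\phi)\to(F,\psi)$ of degree $m$ is a family of morphisms $\theta^p\colon\tau_{p,0}^*E\to\rho_{p,0}^*F$ of degree $m-p$, for $p\ge0$. Composition is given by \eqref{eq:prod} and the differential is $\nabla$.
\end{coro}
\begin{proof}
This is Definition \ref{def:tot} for $\B=\mathcal F([X/G]_\bullet)$, so Theorem \ref{thm:main} applies.
\end{proof}

For discrete $G$ this is the result of \cite[Section 4.6]{BHW}. For reductive $G$ and $\mathcal F=Cpx$ it is their Conjecture 1, which was first proved in \cite{AO2}.

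\end{document}
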